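\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
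\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\mathscr{T}}
\newcommand{\Reg}{\mathscr{R}}
\newcommand{\TBG}{\mathrm{TBG}}
\newcommand{\LBG}{\mathrm{LBG}}
\newcommand{\ho}{\mathrm{h}_1}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cp}{\mathsf{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Transgression of D-branes via a probe brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A B-field with D-branes can be described on the target space, by a gerbe and twisted vector bundles, or on spaces of loops and paths. Bunk and Waldorf proved that the two descriptions are equivalent. We give a short proof of their theorem. Every bundle gerbe carries a tautological brane of rank one. Dividing a loop space brane geometry by the transgression of this brane removes all dependence on paths, and leaves a strictly associative category over a finite-dimensional manifold. One minimal projection in this category recovers the twisted vector bundles. Like the original proof, ours starts from Waldorf's theorem for closed strings. Everything that concerns branes is proved here, including the existence of the transgression and regression functors.
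\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An open string in a manifold $M$ couples to two kinds of background fields. Its worldsheet couples to a B-field, which is a bundle gerbe $\cG$ with connection. Its end points move on D-branes $Q_i\subseteq M$ and couple to Chan--Paton fields, which are $\cG$-twisted vector bundles $\cE_i$ with connection. Such data form the bicategory $\TBG(M,Q)$ of \emph{target space brane geometry}.

The same fields induce ordinary bundles over the configuration spaces of strings. For closed strings, Gaw\k{e}dzki and Brylinski obtained a line bundle $\cL$ over the loop space \cite{Gaw88,Bry}. Waldorf showed that $\cL$, with its connection and its fusion product, determines the gerbe, and he characterized the line bundles that occur \cite{W16}. For open strings, Gaw\k{e}dzki--Reis and Gaw\k{e}dzki constructed vector bundles $\cR_{ij}$ over the spaces of paths from $Q_i$ to $Q_j$ \cite{GR,Gaw05}. Bunk and Waldorf found the algebraic structure that ties these bundles to $\cL$ and to each other, and axiomatized it as the groupoid $\LBG(M,Q)$ of \emph{loop space brane geometry} \cite{BW}. It underlies their construction of open-closed field theories \cite{BW2}. They defined a transgression functor $\Tr$ and a regression functor $\Reg$, and their main result is the following. Here $\ho$ identifies 2-isomorphic 1-morphisms.

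\begin{maintheorem}[Bunk--Waldorf]\label{th:main}
Let $M$ be a connected smooth manifold and $Q=\{Q_i\}_{i\in I}$ a family of submanifolds. Then
\[
\Tr\colon \ho\TBG(M,Q)\longrightarrow\LBG(M,Q)
\]
is an equivalence of categories, and $\Reg$ is a quasi-inverse.
\end{maintheorem}

The proof in \cite{BW} is the only one we know of. It works over path spaces throughout, where products are associative only up to thin homotopy. It obtains bundles of simple algebras from a theorem of Moore and Segal, develops Morita theory for bundles of bimodules, and then constructs both natural isomorphisms $\Reg\Tr\cong\id$ and $\Tr\Reg\cong\id$ by hand. The second of these requires a fiber integration for smooth 2-functors.

The present article replaces this argument by three steps.
\begin{enumerate}[(1)]
\item The surjective submersion $Y\to M$ of a gerbe is itself a brane of rank one, if branes are not required to be embedded. We call it the \emph{probe brane}. Its transgression is a line bundle $K$ that satisfies all the loop space axioms.
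\item If $\cR$ is any other solution of these axioms with the same $\cL$, then $\cL$ cancels in $\Hom(K,\cR)$. This bundle therefore descends from paths to their end points. The axioms for $\cR$, divided by those for $K$, become strict identities in a $*$-category.
\item In that category, the Cardy condition applied to one minimal projection gives a resolution of the identity. It exhibits all morphisms as matrices between Chan--Paton spaces.
\end{enumerate}
The construction of $\Tr$ also becomes shorter. Superficiality of the connection on $\cR$ follows from a curvature formula and from the action of $\cL$. The ten axioms are verified simultaneously, by trivializing the gerbe over a ribbon surface.

The definitions of the two categories and the formulas for the two functors are those of \cite{BW}, but we use none of the results of that paper. Our inputs are the basic theory of bundle gerbes and the closed string results of \cite{W16}. The latter are recalled in Section~\ref{sec:closed} and at the start of Section~\ref{sec:reg}; the original proof relies on them too.

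Several ingredients have precedents. The line bundle $K$ is the parallel transport of the gerbe. With its initial point fixed it appears in \cite[\S6.1]{W16}; see also \cite{BMS}. That a \emph{transgressed} bundle $\cR$ is the tensor product of $K$ with a bundle of matrices is used in \cite[\S6.2]{BW}. Step (3) is the classical argument with matrix units, and is a unitary counterpart of the classification of boundary conditions by Moore and Segal \cite{MS}; compare also \cite{Baez}. Our contribution is to divide an \emph{arbitrary} loop space brane geometry by $K$, so that this elementary argument suffices.

Section~\ref{sec:geom} recalls the two brane geometries. Section~\ref{sec:alg} contains step (3). In Section~\ref{sec:trans} we construct $\Tr$, and in Section~\ref{sec:equiv} we carry out steps (1) and (2) and prove that $\Tr$ is an equivalence. Section~\ref{sec:reg} identifies $\Reg$ as its inverse. An appendix fixes our language for bundles over diffeological spaces.

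\section{Brane geometries}\label{sec:geom}

We allow the branes to be arbitrary smooth maps $Q_i\to M$, and we suppress the index $i$ by writing $Q=\coprod_iQ_i$ and $q\colon Q\to M$. If $Q$ is empty, Theorem~\ref{th:main} is the closed string theorem, so we assume $Q\neq\emptyset$.

All vector bundles are hermitian and carry unitary connections. Inner products are antilinear in the first argument. Ranks are positive, as is implicit in \cite{BW}, and are constant for fixed brane indices. A fiberwise map is \emph{parallel} if it is smooth and preserves connections. Connection forms and curvings are imaginary, and the connection $\dd+a$ on a trivial line bundle has parallel transport $\exp(-\int a)$.

\subsection{Target space brane geometry}

We refer to \cite{W07} and \cite[\S3]{W16} for the following facts. A bundle gerbe $\cG$ with connection consists of a surjective submersion $Y\to M$, a curving $B\in\Omega^2(Y)$, a line bundle $L$ over $Y\times_MY$ of curvature $\mathrm{pr}_2^*B-\mathrm{pr}_1^*B$, and an associative, parallel, unitary product $\mu\colon L_{y_1,y_2}\otimes L_{y_2,y_3}\to L_{y_1,y_3}$. Its curvature $H\in\Omega^3(M)$ pulls back to $\dd B$. One may also allow $Y\to M$ to be a subduction of diffeological spaces. Every such gerbe is isomorphic to a \emph{smooth} one, i.e., one for which $Y$ is a manifold.

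Put $Z=Q\times_MY$, and write $L_{z_1,z_2}$ for the pullback of $L$. A \emph{twisted vector bundle} $\cE$ on $Q$ is a vector bundle $E$ over $Z$ with a parallel, unitary action
\[
\zeta\colon L_{z_1,z_2}\otimes E_{z_2}\to E_{z_1}\qquad\text{over }Z\times_QZ
\]
that is associative with respect to $\mu$. A 2-isomorphism is a parallel, unitary map that commutes with the actions. The form $\Omega_\cE=\curv(E)+B\cdot\id$ descends to an endomorphism-valued 2-form on $Q$. With $\omega=\tr(\Omega_\cE)/\mathrm{rk}(E)$, twisted vector bundles are the same as 1-morphisms $q^*\cG\to\cI_\omega$ to a trivial gerbe.

A \emph{trivialization} $\cT\colon f^*\cG\to\cI_\rho$ along $f\colon X\to M$ is a twisted line bundle $T$ on $X$, and $\dd\rho=f^*H$. Trivializations exist if $\mathrm H^3(X,\mathbb Z)=0$. If $\cE$ and $\cT$ are defined on the same manifold $X$, then $T^*\otimes E$ descends to a vector bundle $\Delta(\cE,\cT)$ over $X$, of curvature $\Omega_\cE-\rho$. For a second trivialization $\cT'$ and a 1-isomorphism $\cA$ we have canonical identifications
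\begin{equation}\label{eq:delta}
\Delta(\cE,\cT)=\Delta(\cE,\cT')\otimes\Delta(\cT',\cT),\qquad
\Delta(\cE\circ\cA,\cT\circ\cA)=\Delta(\cE,\cT).
\end{equation}

The objects of $\TBG(M,Q)$ are the pairs $(\cG,\cE)$. A 1-morphism $(\cA,\psi)\colon(\cG,\cE)\to(\cG',\cE')$ consists of a 1-isomorphism $\cA\colon\cG\to\cG'$ and a 2-isomorphism $\psi\colon\cE\Rightarrow\cE'\circ q^*\cA$. A 2-morphism is a 2-isomorphism $\cA\Rightarrow\cA'$ that carries $\psi$ to $\psi'$. Constants are 2-automorphisms of $\cA$, so
\begin{equation}\label{eq:phase}
(\cA,\psi)=(\cA,c\,\psi)\quad\text{in }\ho\TBG(M,Q),\text{ for all }c\in\mathrm U(1).
\end{equation}

\subsection{Loop space brane geometry}

Let $LM$ be the diffeological space of smooth loops, and $PM$ that of paths with sitting instants. We write $\delta\star\gamma$ for $\gamma$ followed by $\delta$, $\bar\gamma$ for the reversed path, and $\cp_x$ for a constant path. Two paths with the same end points form the loop $\gamma_1\cup\gamma_2=\bar\gamma_2\star\gamma_1$. A path in $LM$ or $PM$ is \emph{thin} if the surface that it sweeps out in $M$ has rank at most one.

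A \emph{fusion bundle} is a line bundle $\cL$ over $LM$ with an associative, parallel, unitary product
\[
\lambda\colon\cL_{\gamma_1\cup\gamma_2}\otimes\cL_{\gamma_2\cup\gamma_3}\to\cL_{\gamma_1\cup\gamma_3},
\]
whose connection is superficial and symmetrizing in the sense of \cite{W16}. Of these last two conditions we use directly only one consequence: parallel transport along a thin path depends only on the first and the last loop. This transport is denoted by $d$.

Two further maps are derived from $\lambda$. The antilinear isometry $\tilde\lambda\colon\cL_{\gamma_1\cup\gamma_2}\to\cL_{\gamma_2\cup\gamma_1}$ sends a unit vector to its inverse for $\lambda$. If $\gamma_1,\gamma_2$ run from $x$ to $x'$ and $\delta_1,\delta_2$ run from $x'$ to $x''$, then $\lambda'$ is the composite
\[
\cL_{\delta_1\cup\delta_2}\otimes\cL_{\gamma_1\cup\gamma_2}
\xrightarrow{d\otimes d}
\cL_{(\bar\delta_2\star\delta_1)\cup\cp_{x'}}\otimes\cL_{\cp_{x'}\cup(\gamma_2\star\bar\gamma_1)}
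\xrightarrow{d\circ\lambda}
\cL_{(\delta_1\star\gamma_1)\cup(\delta_2\star\gamma_2)}.
\]

Let $P=Q\times_MPM\times_MQ$ be the space of paths between branes; it is the disjoint union of the spaces $P_{ij}$ of \cite{BW}. A connection on a vector bundle over $P$ is \emph{superficial} if the following hold.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item Parallel transport along a thin path in $P$ that keeps both end points in $Q$ fixed depends only on the first and the last path. This transport is again denoted by $d$.
\item The holonomy around the boundary of $h\colon[0,1]^2\to P$ is trivial, provided that the associated map $[0,1]^3\to M$ has rank at most two and the two end point maps $[0,1]^2\to Q$ are independent of the first variable.
\end{enumerate}

\begin{definition}
An \emph{open sector} over a fusion bundle $\cL$ is a vector bundle $\cR$ over $P$ with a superficial connection and four parallel operations:
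\begin{itemize}
\item a unitary \emph{fusion representation} $\cL_{\gamma_1\cup\gamma_2}\otimes\cR_{\gamma_2}\to\cR_{\gamma_1}$, written $\ell\cdot v$;
\item a linear \emph{lifted path concatenation} $\cR_\delta\otimes\cR_\gamma\to\cR_{\delta\star\gamma}$, written $wv$;
\item a section of \emph{lifted constant paths} $1_x\in\cR_{\cp_x}$, $x\in Q$;
\item an antilinear, isometric \emph{lifted path reversal} $\cR_\gamma\to\cR_{\bar\gamma}$, written $v^*$.
\end{itemize}
They satisfy the following axioms, in which $v$ lies over a path $\gamma$ from $x$ to $x'$.
\begin{enumerate}[label=(LBG\arabic*),leftmargin=5em]
\item $\ell\cdot(\ell'\cdot v)=\lambda(\ell\otimes\ell')\cdot v$.
\item $d\big((uw)v\big)=u(wv)$.
\item $(\ell'\cdot w)(\ell\cdot v)=\lambda'(\ell'\otimes\ell)\cdot(wv)$.
\item $d(v1_x)=v=d(1_{x'}v)$.
\item $\ip{d1_x}{v^*w}=\ip vw=\ip{d1_{x'}}{wv^*}$ for $v,w\in\cR_\gamma$.
\item $1_x^*=1_x$.
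\item $v^{**}=v$.
\item $(wv)^*=v^*w^*$.
\item $(\ell\cdot v)^*=d\tilde\lambda(\ell)\cdot v^*$.
\item $\sum_n(v_na)v_n^*=\ip{1_x}a\,d1_{x'}$ for $a\in\cR_{\cp_x}$ and every orthonormal basis $(v_n)$ of $\cR_\gamma$.
\end{enumerate}
\end{definition}

The objects of $\LBG(M,Q)$ are the pairs $(\cL,\cR)$. A morphism $(\varphi,\xi)$ consists of parallel, unitary isomorphisms $\varphi\colon\cL\to\cL'$ and $\xi\colon\cR\to\cR'$ that preserve all operations. This is the definition of \cite[\S2.2]{BW}, with the same numbering of the axioms. If $\varphi=\id$, we call $\xi$ an isomorphism of open sectors.

\section{Algebraic structures over the end points}\label{sec:alg}

In this section $\cG$ is a smooth gerbe, so that $Z$ is a manifold. We classify a strict version of open sectors in which no paths occur.

\begin{definition}
An \emph{end point category} is a vector bundle $\cC$ over $Z\times Z$ with the following parallel structure: products $\cC_{z_1,z_2}\otimes\cC_{z_2,z_3}\to\cC_{z_1,z_3}$, units $1_z\in\cC_{z,z}$, antilinear maps $*\colon\cC_{z_1,z_2}\to\cC_{z_2,z_1}$, and linear maps $j\colon L_{z_1,z_2}\to\cC_{z_1,z_2}$ over $Z\times_QZ$. Writing $\theta(a)=\ip{1_z}a$ for $a\in\cC_{z,z}$, we require:
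\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item The product is associative and unital, $v^{**}=v$, and $(wv)^*=v^*w^*$.
\item $\theta(v^*w)=\ip vw=\theta(wv^*)$.
\item $\sum_nv_nav_n^*=\theta(a)1_{z'}$ for $a\in\cC_{z,z}$ and every orthonormal basis $(v_n)$ of $\cC_{z',z}$.
\item $j(\ell)j(\ell')=j(\mu(\ell\otimes\ell'))$ and $j(\ell)^*j(\ell)=|\ell|^21$.
\end{enumerate}
Isomorphisms are parallel, unitary maps that preserve this structure.
\end{definition}

A twisted vector bundle $\cE$ defines the end point category
\[
\cM(\cE)_{z',z}=\Hom(E_z,E_{z'}),\qquad\ip F{F'}=\tr(F^*F'),\qquad j(\ell)=\zeta(\ell\otimes-).
\]
Here $\theta$ is the trace, and (E3) is the identity $\sum_nF_naF_n^*=\tr(a)\,\id$. Its left side does not depend on the orthonormal basis, and for matrix units it is immediate.

\begin{proposition}\label{prop:matrix}
\begin{enumerate}[(a)]
\item Every end point category is isomorphic to $\cM(\cE)$ for some twisted vector bundle $\cE$.
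\item Every isomorphism $\cM(\cE)\to\cM(\cE')$ is conjugation by a 2-isomorphism $\cE\Rightarrow\cE'$, which is unique up to a single constant in $\mathrm U(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $z_0\in Z$.

(a) By (E2), left and right multiplication by an element are adjoint to left and right multiplication by its star. In particular, $A=\cC_{z_0,z_0}$ acts faithfully on itself as a $*$-algebra of operators. It is thus a nonzero finite-dimensional $C^*$-algebra, and contains a projection $p\neq0$ with $pAp=\C p$. Right multiplication by $p$ is a parallel orthogonal projection of the bundle $z\mapsto\cC_{z,z_0}$. Its image
\[
E_z=\cC_{z,z_0}\,p
\]
is a vector bundle with connection over $Z$.

Let $(e_n)$ be an orthonormal basis of $E_z$. We complete it to an orthonormal basis of $\cC_{z,z_0}$ by vectors annihilated by $p$, and apply (E3) with $a=p$. This gives $\sum_ne_ne_n^*=\theta(p)1_z$. For $e,e'\in E_z$ we have $e^*e'\in pAp$, so (E2) gives $e^*e'=\ip e{e'}\,p/\theta(p)$; note that $\theta(p)=\ip pp>0$. Taking $z=z_0$ and multiplying the first identity on the right by $p\in E_{z_0}$, we find $p/\theta(p)=\theta(p)\,p$. Hence $\theta(p)=1$, and
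\begin{equation}\label{eq:resolution}
\sum_ne_ne_n^*=1_z,\qquad e^*e'=\ip e{e'}\,p.
\end{equation}
Consider left multiplication
\[
\Lambda\colon\cC_{z',z}\to\Hom(E_z,E_{z'}),\qquad\Lambda(v)e=ve.
\]
It is parallel and preserves products, units and stars. By \eqref{eq:resolution}, the map $F\mapsto\sum_nF(e_n)e_n^*$ is inverse to it. It is unitary, because
\[
\tr\big(\Lambda(v)^*\Lambda(w)\big)=\sum_n\ip{ve_n}{we_n}=\sum_n\theta(we_ne_n^*v^*)=\theta(wv^*)=\ip vw.
\]
In particular $\dim E_z=\sqrt{\dim\cC_{z,z}}$ is positive, and constant over each brane. By (E4), the action $\zeta(\ell\otimes e)=j(\ell)e$ makes $E$ a twisted vector bundle $\cE$, and $\Lambda$ is an isomorphism $\cC\to\cM(\cE)$.

(b) Let $\Phi$ be the given isomorphism; then $E$ and $E'$ have equal ranks. Choose a unit vector $e_0\in E_{z_0}$, and a unit vector $e_0'$ in the image of the nonzero projection $\Phi(e_0e_0^*)$. Here $ee_0^*$ denotes the linear map $\ip{e_0}{-}\,e$. Define a parallel map $\psi\colon E\to E'$ by
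\[
\psi(e)=\Phi(ee_0^*)\,e_0'.
\]
It is unitary, since $(ee_0^*)^*(ee_0^*)=|e|^2e_0e_0^*$. It satisfies $\psi F=\Phi(F)\psi$ for every $F$ in $\cM(\cE)$. For $F=j(\ell)$ this says that $\psi$ is a 2-isomorphism. Finally, if an automorphism $u$ of $E$ commutes with every $F$, then $u(e)=u(ee_0^*e_0)=\ip{e_0}{ue_0}\,e$ for all $e$. This proves uniqueness.
\end{proof}

\section{Transgression}\label{sec:trans}

For a form $\alpha$ on $U\times[0,1]$ or $U\times S^1$ we define a form on $U$ by $\widehat\alpha=\int\alpha(\dots,\partial_t)\,\dd t$. On $U\times[0,1]$, a 1-form $\eta$ and a 2-form $\rho$ satisfy
\begin{equation}\label{eq:stokes}
\widehat{\dd\eta}=\dd\widehat\eta+\eta_0-\eta_1,\qquad\widehat{\dd\rho}=\dd\widehat\rho+\rho_1-\rho_0,
\end{equation}
where subscripts denote restriction to $t=0,1$. Applied plot by plot to $H$, this operation gives a 2-form $\widehat H$ on $PM$.

\subsection{The closed sector}\label{sec:closed}

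The transgression $\cL=\Tr_0(\cG)$ of a gerbe is a fusion bundle, described as follows \cite[\S4]{W16}.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item Every trivialization $\cT$ along a loop $\tau$ defines a unit vector $[\cT]\in\cL_\tau$, and two of them are related by $[\cT']=\hol(\Delta(\cT',\cT))\,[\cT]$.
\item If $\cT\colon f^*\cG\to\cI_\rho$ is a trivialization along $f\colon X\to M$, then $\tau\mapsto[\tau^*\cT]$ is a smooth section of the pullback of $\cL$ to $LX$. With respect to this section, $\lambda$ is multiplication of numbers and the connection is $\dd-\widehat\rho$.
\item For a 1-isomorphism $\cA$, the map $\Tr_0(\cA)$ sends $[\cT\circ\cA]$ to $[\cT]$.
\end{enumerate}

\begin{theorem}[{Waldorf \cite[Theorem A]{W16}}]\label{th:closed}
For connected $M$, the functor $\Tr_0$ is an equivalence from the groupoid of bundle gerbes with connection over $M$, with 2-isomorphism classes of 1-isomorphisms as morphisms, to the groupoid of fusion bundles over $LM$.
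\end{theorem}

\subsection{The bundle over the space of paths}

Let $(\cG,\cE)$ be an object of $\TBG(M,Q)$. For a path $\gamma\in P$ from $x$ to $x'$ and a trivialization $\cT$ along $\gamma$, put
\[
V_0=\Delta(\cE_x,\cT_0),\qquad V_1=\Delta(\cE_{x'},\cT_1).
\]
The fiber $\cR_\gamma$ consists of the symbols $[\cT,F]$ with $F\in\Hom(V_0,V_1)$, and has the inner product $\tr(F^*F')$. Different trivializations are compared as follows. With $N=\Delta(\cT',\cT)$ we have $V_t=V_t'\otimes N_t$ by \eqref{eq:delta}, and we set
\begin{equation}\label{eq:change}
[\cT',F]=[\cT,F\otimes n],
\end{equation}
where $n\colon N_0\to N_1$ is parallel transport. These identifications are unitary. They are transitive, because $\Delta(\cT'',\cT)=\Delta(\cT'',\cT')\otimes\Delta(\cT',\cT)$.

Let $c\colon U\to P$ be a plot with $U$ contractible and with end point maps $c_0,c_1\colon U\to Q$. Choose a trivialization $\cT$ over $U\times[0,1]$, with 2-form $\rho$. Now $V_0$ and $V_1$ are bundles over $U$. We give $c^*\cR=\Hom(V_0,V_1)$ the smooth structure of this bundle and the connection
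\begin{equation}\label{eq:conn}
\nabla=\nabla^{\Hom(V_0,V_1)}-\widehat\rho.
\end{equation}

\begin{lemma}\label{lem:bundle}
This defines a vector bundle $\cR=\cR(\cE)$ with connection over $P$. Along a plot $c$, its curvature is
\begin{equation}\label{eq:curv}
F\longmapsto c_1^*\Omega_\cE\circ F-F\circ c_0^*\Omega_\cE-c^*\widehat H\cdot F.
\end{equation}
\end{lemma}

\begin{proof}
Given a second trivialization $\cT'$, choose a smooth unit section of $N$ over $U\times[0,1]$ that is parallel in the $t$-direction. It implements \eqref{eq:change}, which is therefore smooth. Its connection form $\eta$ satisfies $\widehat\eta=0$ and $\dd\eta=\rho'-\rho$. Using \eqref{eq:stokes} we get
\[
\nabla^{\Hom(V_0,V_1)}=\nabla^{\Hom(V_0',V_1')}+\eta_1-\eta_0,\qquad\widehat\rho=\widehat{\rho'}+\eta_1-\eta_0.
\]
So \eqref{eq:conn} is independent of $\cT$, and hence compatible with pullback of plots. Formula \eqref{eq:curv} follows from $\curv(V_t)=c_t^*\Omega_\cE-\rho_t$ and $\dd\widehat\rho=c^*\widehat H-\rho_1+\rho_0$.

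It remains to check invariance under thin homotopies. Suppose that all 2-forms on $P$ pull back to zero along $h\colon[0,1]^2\to P$. Then $h^*\widehat H=0$. The same holds for all 2-forms pulled back from $Q$, so both end point maps of $h$ have rank at most one. By \eqref{eq:curv}, the bundle $h^*\cR$ is flat.
\end{proof}

\subsection{The four operations}

Each operation is defined using one trivialization $\cT$, taken respectively along $\gamma_1\cup\gamma_2$, along $\delta\star\gamma$, at the point $x$, and along $\gamma$. A superscript indicates the trivialization that $\cT$ induces along a path. We set
\begin{equation}\label{eq:ops}
\begin{aligned}
[\cT]\cdot[\cT^{\gamma_2},F]&=[\cT^{\gamma_1},F],&\qquad[\cT^\delta,F'][\cT^\gamma,F]&=[\cT,F'F],\\
1_x&=[\cT^{\cp_x},\id],&[\cT,F]^*&=[\cT^{\bar\gamma},F^*].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ops}
These operations are independent of $\cT$, and they are parallel.
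\end{lemma}

\begin{proof}
For the last three, independence holds because parallel transport in $N$ is multiplicative under concatenation, trivial along constant paths, and replaced by its adjoint under reversal. For the first, let $n_1,n_2$ be the transports in $N$ along the halves $\gamma_1,\gamma_2$ of the loop, so that $n_1=\hol(N)\,n_2$. By (L1) and \eqref{eq:change}, the action defined using $\cT$ satisfies
\[
[\cT']\cdot[\cT'^{\gamma_2},F]=\hol(N)\,[\cT^{\gamma_1},F\otimes n_2]=[\cT^{\gamma_1},F\otimes n_1]=[\cT'^{\gamma_1},F],
\]
and so agrees with the one defined using $\cT'$.

Along a plot with contractible domain $U$ we can choose $\cT$ over $U\times S^1$, $U\times[0,1]$ or $U$, as required. The operations are then scalar multiplication, composition, the identity section and the adjoint. These are parallel for the induced connections on Hom-bundles. The scalar terms in (L2) and \eqref{eq:conn} match as well. Indeed, $\widehat\rho$ for $\gamma_1\cup\gamma_2$ is the difference of its values for $\gamma_1$ and $\gamma_2$. Moreover, $\widehat\rho$ is additive under concatenation, vanishes for constant trivializations, and under reversal is replaced by $-\widehat\rho$, its complex conjugate.
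\end{proof}

\begin{proposition}\label{prop:open}
$\cR(\cE)$ is an open sector over $\Tr_0(\cG)$.
\end{proposition}

\begin{proof}
For (S1), let $\Gamma$ be a thin path in $P$ from $\gamma$ to $\gamma'$ with fixed end points. Then $s\mapsto\Gamma(s)\cup\gamma$ is a thin path in $LM$. Since the fusion representation is parallel, transport along $\Gamma$ sends $\ell\cdot v$ to $(d\ell)\cdot v$, for all $\ell\in\cL_{\gamma\cup\gamma}$ and $v\in\cR_\gamma$. This does not depend on $\Gamma$. Under the hypotheses of (S2), all three terms of \eqref{eq:curv} vanish, so $h^*\cR$ is flat.

We verify the ten axioms together. Each involves finitely many paths with prescribed common end points, that is, a map from a finite graph to $M$. Thicken the graph to an open surface $\Sigma$, with a disc for each vertex and a band for each edge. Because of the sitting instants, there is a smooth map $f\colon\Sigma\to M$ that is constant on the discs and runs along the given paths on the bands, being constant in the transverse direction. It has rank at most one, and the given paths lift to paths between the centers of the discs. Since $\Sigma$ has no cohomology in degrees two and three, $f^*\cG$ has a trivialization $\cT$ whose 2-form is exact. After tensoring with a line bundle we may assume that this form is zero.

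Every path or loop in the axiom is a word in the edges, so it lifts to $\Sigma$, and we use the pullback of $\cT$ along that lift. Then each fiber of $\cL$ becomes $\C$. Each fiber of $\cR$ becomes $\Hom(V_a,V_b)$, where the spaces $V_a$ depend only on the vertices $a$.

Each occurrence of $d$ relates two words that agree after cancellation and, for loops, cyclic permutation. Their lifts are homotopic in $\Sigma$, relative to the end points in the case of paths. Composed with $f$, such a homotopy is thin. By (L2) and \eqref{eq:conn} with $\rho=0$, every $d$ is therefore the identity. It follows that $\lambda$ and $\lambda'$ are multiplication and that $\tilde\lambda$ is complex conjugation. By \eqref{eq:ops}, the four operations are scalar multiplication, composition, the identity and the adjoint. Now (LBG5) reads $\tr(F^*F')=\tr(F'F^*)$, and (LBG10) is the identity $\sum_nF_naF_n^*=\tr(a)\,\id$ from Section~\ref{sec:alg}. The other eight axioms are the rules for composing linear maps and taking adjoints.
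\end{proof}

\subsection{Morphisms}

Let $(\cA,\psi)\colon(\cG,\cE)\to(\cG',\cE')$ be a 1-morphism, and let $\cT$ trivialize $\cG'$ along $\gamma$. By \eqref{eq:delta}, $\psi$ induces unitary maps $u_0,u_1$ from the spaces $V_0,V_1$ of $(\cE,\cT\circ\cA)$ to those of $(\cE',\cT)$. Put
\begin{equation}\label{eq:xi}
\xi[\cT\circ\cA,F]=[\cT,u_1Fu_0^{-1}].
\end{equation}
Composition with $\cA$ changes neither the forms $\rho$ nor the line bundles $N$, and the maps $u_t$ are parallel in families. Hence $\xi$ is well defined, unitary and parallel. Conjugation commutes with the operations \eqref{eq:ops}, so by (L3) the pair $\Tr(\cA,\psi)=(\Tr_0(\cA),\xi)$ is a morphism in $\LBG(M,Q)$.

A 2-morphism $(\cA,\psi)\Rightarrow(\cA',\psi')$ gives a parallel unit section of $\Delta(\cT\circ\cA',\cT\circ\cA)$ under which the maps $u_t$ and $u_t'$ correspond. By \eqref{eq:change}, both 1-morphisms then yield the same $\xi$. Under composition of 1-morphisms the maps $u_t$ compose. Thus $\Tr(\cG,\cE)=(\Tr_0(\cG),\cR(\cE))$ defines a functor on $\ho\TBG(M,Q)$. It is the transgression functor of \cite[\S4]{BW}.

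\section{Equivalence of the two geometries}\label{sec:equiv}

In Sections~\ref{sec:probe} and~\ref{sec:division} we fix a smooth gerbe $\cG$ and put $\cL=\Tr_0(\cG)$.

\subsection{The probe brane}\label{sec:probe}

Regard $Y\to M$ as a brane. It carries a tautological twisted line bundle $\cS$: over the point $y$ of the brane, this is the line bundle $y'\mapsto L_{y',y}$ with the action $\mu$. We have $\Omega_\cS=B$. Since $L_{y,y}=\C$, we also have $\Delta(\cS_y,\cT)=T_y^*$. By Proposition~\ref{prop:open}, $K=\cR(\cS)$ is an open sector of rank one over $\cL$. Its fiber over a path $\gamma$ with end points lifted to $y$ and $y'$ is
\[
K_{y',\gamma,y}=\Hom(T_{0,y}^*,T_{1,y'}^*)=T_{0,y}\otimes T_{1,y'}^*,
\]
for any trivialization $\cT$ along $\gamma$. We pull $K$ back to
\[
\tilde P=Z\times_MPM\times_MZ
\]
and denote its lifted constant paths by $1^K$.

\begin{lemma}\label{lem:probe}
\begin{enumerate}[(a)]
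\item The elements $1^K$ and all products of unit vectors of $K$ are unit vectors. For a unit vector $k$, each of $k^*k$, $kk^*$ and $(k1^K)k^*$ equals $d1^K$ in the respective fiber.
\item For $z_1,z_2$ over $x\in Q$ there is a parallel, unitary identification $K_{z_1,\cp_x,z_2}=L_{z_1,z_2}^*$. If $\kappa(\ell)$ denotes the dual of a unit vector $\ell\in L_{z_1,z_2}$, then $\kappa(\ell)\kappa(\ell')=\kappa(\mu(\ell\otimes\ell'))$.
\item For every twisted vector bundle $\cE$ on $Q$ there is a parallel, unitary identification
\[
\cR(\cE)_\gamma=K_{z',\gamma,z}\otimes\Hom(E_z,E_{z'})\qquad\text{over }\tilde P.
\]
Here $\cL$ acts on the first factor, products and stars are taken in each factor, and $1_x=\kappa(\ell)\otimes\zeta(\ell\otimes-)$ for every unit vector $\ell\in L_{z_1,z_2}$ over $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Unit vectors of $K$ are unitary maps between lines, which gives the first claim. The equalities then follow from (LBG5) and (LBG10) for $K$.

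(b) Use a trivialization that is constant in $t$, so that $\widehat\rho=0$. Its action identifies $L_{z_1,z_2}$ with $T_{z_2}^*\otimes T_{z_1}$, which is dual to $K_{z_1,\cp_x,z_2}$. Multiplicativity is the associativity of that action.

(c) Insert $V_0=T_{0,z}^*\otimes E_z$ and $V_1=T_{1,z'}^*\otimes E_{z'}$ into \eqref{eq:conn} and \eqref{eq:ops}. The term $-\widehat\rho$ belongs to the factor $K$. The formula for $1_x$ holds because $\kappa(\ell)\otimes\zeta(\ell\otimes-)$ is the map $T_{z_2}^*\otimes E_{z_2}\to T_{z_1}^*\otimes E_{z_1}$ by which $\Delta(\cE,\cT)$ is glued.
\end{proof}

\subsection{Division by the probe brane}\label{sec:division}

Let $\cR$ be an arbitrary open sector over $\cL$, and consider the bundle $\Hom(K,\cR)$ over $\tilde P$. For $v\in\cR_\gamma$ and a unit vector $k\in K_{z',\gamma,z}$, let $v/k$ be the linear map that sends $k$ to $v$. Over two paths with the same end points in $Z$ we identify
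\begin{equation}\label{eq:cancel}
v/k=(\ell\cdot v)/(\ell\cdot k),\qquad\ell\in\cL_{\gamma_1\cup\gamma_2},\quad|\ell|=1.
\end{equation}
This identification does not depend on $\ell$, is parallel and unitary, and satisfies the cocycle condition by (LBG1).

The end point map $\ev\colon\tilde P\to Z\times Z$ has smooth local sections through every point of $Z\times Z$. Indeed, $M$ is connected, and a given path can be prolonged at both ends by straight segments in charts. By Lemma~\ref{lem:descent}, $\Hom(K,\cR)$ descends, with its connection, to a bundle $\cR/K$ over $Z\times Z$. A path in $\tilde P$ with fixed end points projects to a constant path in $Z\times Z$. Consequently,
\begin{equation}\label{eq:dgone}
dv/dk=v/k.
\end{equation}

\begin{proposition}\label{prop:division}
The bundle $\cR/K$ is an end point category under
\begin{equation}\label{eq:fractions}
(w/k')(v/k)=wv/k'k,\quad(v/k)^*=v^*/k^*,\quad1_z=1_x/1^K,\quad j(\ell)=1_x/\kappa(\ell).
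\end{equation}
The functor $\cR\mapsto\cR/K$ from open sectors over $\cL$ to end point categories is fully faithful, and $\cR(\cE)/K=\cM(\cE)$ naturally in $\cE$.
\end{proposition}

\begin{proof}
The operations \eqref{eq:fractions} are parallel because those of $\cR$ and $K$ are. The formula for $j$ extends linearly from unit vectors by Lemma~\ref{lem:probe}(b). Product and star respect \eqref{eq:cancel}: by (LBG3) and (LBG9), a change of paths acts on numerator and denominator by the same element, namely $\lambda'(\ell'\otimes\ell)$ or $d\tilde\lambda(\ell)$. So all operations descend.

For (E1), apply (LBG2), (LBG4), (LBG7) and (LBG8) to numerator and denominator, and remove $d$ by \eqref{eq:dgone}. For (E2), Lemma~\ref{lem:probe}(a) gives $(v/k)^*(w/k)=v^*w/d1^K$, while $1_z=d1_x/d1^K$. Hence, by (LBG5),
\[
\theta\big((v/k)^*(w/k)\big)=\ip{d1_x}{v^*w}=\ip vw=\ip{v/k}{w/k}.
\]
The other half of (E2) follows in the same way from $kk^*=d1^K$. For (E3), orthonormal bases of $(\cR/K)_{z',z}$ have the form $(v_n/k)$, and by (LBG10)
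\[
\sum_n(v_n/k)(a/1^K)(v_n/k)^*=\Big(\sum_n(v_na)v_n^*\Big)\Big/d1^K=\ip{1_x}a\,d1_{x'}/d1^K=\theta(a/1^K)\,1_{z'}.
\]
Finally, (E4) follows from $1_x1_x=1_x=1_x^*$ and Lemma~\ref{lem:probe}(a),(b).

An isomorphism $\xi\colon\cR\to\cR'$ induces the isomorphism $v/k\mapsto\xi(v)/k$, and is determined by it. Conversely, let $\Phi\colon\cR/K\to\cR'/K$ be an isomorphism of end point categories. Define $\xi_{z',z}\colon\cR_\gamma\to\cR'_\gamma$ by
\[
\Phi(v/k)=\xi_{z',z}(v)/k,\qquad k\in K_{z',\gamma,z}.
\]
This is a parallel, unitary isomorphism over $\tilde P$, so it commutes with $d$. By \eqref{eq:cancel} and \eqref{eq:fractions} it commutes with the action of $\cL$, with products and with stars. Since $\Phi$ preserves $j$, we have $\xi_{z_1,z_2}(1_x)=1_x$ for all $z_1,z_2$ over $x$. Therefore
\[
\xi_{z',z_2}(v1_x)=\xi_{z',z_1}(v)\,\xi_{z_1,z_2}(1_x)=\xi_{z',z_1}(v)\,1_x.
\]
Applying $d$ and (LBG4) shows that $\xi_{z',z}$ is independent of the lift $z$ of $x$. Taking stars shows that it is independent of $z'$. Thus $\xi$ is defined over $P$, and it is parallel there because plots of $P$ lift locally to $\tilde P$. It is an isomorphism of open sectors that induces $\Phi$.

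The last assertion is Lemma~\ref{lem:probe}(c), via $(k\otimes F)/k\mapsto F$. By \eqref{eq:xi}, $\Tr(\id,\psi)$ then corresponds to conjugation by $\psi$.
\end{proof}

\subsection{Transgression is an equivalence}

\begin{theorem}\label{th:equiv}
The functor $\Tr\colon\ho\TBG(M,Q)\to\LBG(M,Q)$ is an equivalence.
\end{theorem}

\begin{proof}
Every object of $\TBG(M,Q)$ is isomorphic to one with a smooth gerbe, so we may restrict to those.

\emph{Essential surjectivity.} Let $(\cL,\cR)$ be given. By Theorem~\ref{th:closed} we may assume $\cL=\Tr_0(\cG)$. Proposition~\ref{prop:matrix}(a) provides $\cE$ with $\cR/K\cong\cM(\cE)=\cR(\cE)/K$. By Proposition~\ref{prop:division}, $\cR\cong\cR(\cE)$.

\emph{Fullness.} Let $(\varphi,\xi)\colon\Tr(\cG,\cE)\to\Tr(\cG',\cE')$ be a morphism. By Theorem~\ref{th:closed}, $\varphi=\Tr_0(\cA)$ for some $\cA$. Consider $m=(\cA,\id)\colon(\cG,\cE'\circ q^*\cA)\to(\cG',\cE')$. Then $\Tr(m)^{-1}\circ(\varphi,\xi)$ is an isomorphism of open sectors over $\Tr_0(\cG)$. By Propositions~\ref{prop:division} and~\ref{prop:matrix}(b) it equals $\Tr(\id,\psi)$ for some $\psi$. Hence $(\varphi,\xi)=\Tr(m\circ(\id,\psi))$.

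\emph{Faithfulness.} Both categories are groupoids, so it suffices to consider an automorphism $(\cA,\psi)$ whose transgression is the identity. By Theorem~\ref{th:closed}, $\cA$ is 2-isomorphic to the identity, and we may assume $\cA=\id$. Then conjugation by $\psi$ is trivial on $\cM(\cE)$, so $\psi$ is a constant by Proposition~\ref{prop:matrix}(b). By \eqref{eq:phase}, $(\id,\psi)$ is the identity in $\ho\TBG(M,Q)$.
\end{proof}

\begin{remark}
It follows that the algebras $\cR_{\cp_x}$ of any loop space brane geometry are matrix algebras, and that the fibers $\cR_\gamma$ are invertible bimodules between them. In \cite[\S3]{BW} these facts are proved first and serve as ingredients. Here they are consequences.
\end{remark}

\section{Regression}\label{sec:reg}

It remains to identify the inverse of $\Tr$ with the functor of \cite[\S5]{BW}. Fix $x_0\in Q$. Let $P_0M$ be the space of paths starting at $q(x_0)$, and put $P_0=P_0M\times_MQ\subseteq P$.

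Waldorf's regression functor $\Reg_0$ sends a fusion bundle $\cL$ to the gerbe with subduction $P_0M\to M$, line bundle $\cL_{\gamma_1\cup\gamma_2}$, product $\lambda$, and a curving constructed from the connection. It sends an isomorphism $\varphi$ to the 1-isomorphism induced by $\varphi$ on these line bundles \cite[\S5]{W16}. We need one fact about the curving: \emph{for $\cL=\Tr_0(\cG)$ it equals $\widehat H$.} This is the curvature condition for the 1-isomorphism $\Reg_0\Tr_0(\cG)\to\cG$ of \cite[\S6.1]{W16}; compare \cite[Remark 5.44]{Bunk}.

Let $\cR$ be an open sector over $\cL$. The $*$-algebra $A=\cR_{\cp_{x_0}}$ acts on $\cR|_{P_0}$ from the right by $v\mapsto d(va)$. Choose an irreducible $*$-representation $W$ of $A$ on a Hilbert space, and put
\[
E^{\mathrm{reg}}=\cR|_{P_0}\otimes_AW,\qquad\ip{v\otimes w}{v'\otimes w'}=\ip w{d(v^*v')\,w'},
\]
with the connection and the action of $\cL$ inherited from $\cR$. Regression is defined by
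\[
\Reg(\cL,\cR)=(\Reg_0(\cL),\cE^{\mathrm{reg}}),\qquad\Reg(\varphi,\xi)=(\Reg_0(\varphi),\xi\otimes f),
\]
where $f\colon W\to W'$ is a unitary intertwiner along $\xi\colon A\to A'$.

\begin{proposition}\label{prop:reg}
These formulas define a functor $\Reg\colon\LBG(M,Q)\to\ho\TBG(M,Q)$, and $\Reg\circ\Tr\cong\id$.
\end{proposition}

\begin{proof}
The construction is invariant under isomorphisms. By Theorem~\ref{th:equiv}, it suffices to consider objects $\Tr(\cG,\cE)$ with $\cG$ smooth. Choose $z_0=(x_0,y_0)\in Z$. Lemma~\ref{lem:probe}(c) gives $A=\End(E_{z_0})$. So $W$ can be identified with $E_{z_0}$, and the intertwiners $f$ exist and are unique up to a phase. By \eqref{eq:phase}, this phase does not affect $\Reg(\varphi,\xi)$; in particular, $\Reg$ preserves composition.

By the same lemma, evaluation of linear maps is a parallel, unitary isomorphism
\begin{equation}\label{eq:eval}
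E^{\mathrm{reg}}_\gamma=K_{z,\gamma,z_0}\otimes\Hom(E_{z_0},E_z)\otimes_AE_{z_0}\;\cong\;K_{z,\gamma,z_0}\otimes E_z.
\end{equation}
Under it, $\cL$ acts on $K$, and a change of the lift $z$ acts through $L$ on both factors. The line bundle $K_{y,\gamma,y_0}=T_{0,y_0}\otimes T_{1,y}^*$ over $P_0M\times_MY$ carries commuting parallel actions of $\cL$ and of $L$, the latter through $T_{1,y}^*$. Its curvature is $B-\widehat H$, by \eqref{eq:curv}. It is therefore a 1-isomorphism $\cA\colon\Reg_0(\cL)\to\cG$. Now \eqref{eq:eval} says that $\cE^{\mathrm{reg}}$ is a twisted vector bundle, isomorphic to $\cE\circ q^*\cA$. We obtain an isomorphism $\Reg\Tr(\cG,\cE)\to(\cG,\cE)$.

For naturality, let $(\cB,\psi)\colon(\cG,\cE)\to(\cG',\cE')$ have transgression $(\varphi,\xi)$. Primes now refer to the second object. Let $J$ be the line bundle of $\cB$ over $Y\times_MY'$, so that $\psi$ consists of maps $E_z\to J_{y,y'}\otimes E'_{z'}$. Choose a unit vector $b\in J_{y_0,y_0'}$. For $\cT=\cT'\circ\cB$ we have $T_{t,y}=J_{y,y'}\otimes T'_{t,y'}$. Dividing by $b$ therefore gives a unitary map
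\[
\beta\colon K_{y,\gamma,y_0}\otimes J_{y,y'}=J_{y_0,y_0'}\otimes K'_{y',\gamma,y_0'}\longrightarrow K'_{y',\gamma,y_0'}.
\]
It is parallel, because $\cT$ and $\cT'$ have the same 2-form. It respects the actions of $L$ and $L'$ by construction, and it intertwines the actions of $\cL$ and $\cL'$ along $\varphi$ by (L3). So $\beta$ is a 2-isomorphism $\cB\circ\cA\Rightarrow\cA'\circ\Reg_0(\varphi)$.

Define $f\colon E_{z_0}\to E'_{z_0'}$ by $\psi(e)=b\otimes f(e)$. Then \eqref{eq:xi} reads
\[
\xi(k\otimes F)=(\beta\otimes\id)(k\otimes\psi Ff^{-1}).
\]
Thus $f$ is an intertwiner along $\xi$, and \eqref{eq:eval} turns $\xi\otimes f$ into $(\beta\otimes\id)\circ(\id\otimes\psi)$. This is the condition for $\beta$ to be a 2-morphism in $\TBG(M,Q)$. Hence the naturality square commutes in $\ho\TBG(M,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:equiv}, $\Tr$ is an equivalence. By Proposition~\ref{prop:reg}, $\Reg$ is a left inverse of $\Tr$ up to natural isomorphism. A left inverse of an equivalence is also a right inverse.
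\end{proof}

\appendix

\section{Bundles over diffeological spaces}

We use the notion of vector bundle with connection from \cite[Appendix A.1]{BW}, expressed in terms of plots; see \cite{IZ} for diffeology. Such a bundle over a diffeological space $X$ is a family of finite-dimensional Hilbert spaces $V_x$, together with the structure of a smooth hermitian vector bundle with unitary connection on $c^*V$ for every plot $c\colon U\to X$. These structures are compatible with pullback along smooth maps $U'\to U$, and it suffices to specify them for contractible $U$. The plots of the total space are the smooth sections of the bundles $c^*V$. Paths and homotopies with sitting instants extend constantly to plots, so parallel transport is defined. It is required to be invariant under \emph{thin homotopies}: homotopies $[0,1]^2\to X$ relative to the end points along which all 2-forms on $X$ pull back to zero. A fiberwise map is parallel if and only if it is parallel along every plot.

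\begin{lemma}\label{lem:descent}
Let $\pi\colon X\to S$ be a smooth map to a manifold that has a smooth local section near every point of $S$. Let $V$ be a vector bundle with connection over $X$. Let $g\colon\mathrm{pr}_2^*V\to\mathrm{pr}_1^*V$ be a parallel, unitary isomorphism over $X\times_SX$ that satisfies the cocycle condition. Then $(V,g)$ is the pullback of a vector bundle with connection over $S$. Parallel maps that commute with such descent data descend to parallel maps.
\end{lemma}

\begin{proof}
For local sections $s$ of $\pi$, the ordinary bundles with connection $s^*V$ are glued by the maps $(s,s')^*g$ to a bundle $\bar V$ over $S$. Fiberwise, $g$ identifies $\pi^*\bar V$ with $V$. Along a plot $c$ this identification is locally $(c,s\pi c)^*g$, and hence parallel. Maps descend by pullback along the same local sections.
\end{proof}

\end{document}
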